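\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}
\newcommand{\bE}{\mathbb E}
\newcommand{\bI}{\mathbb I}
\newcommand{\bF}{\mathbb F}
\newcommand{\spec}{\operatorname{spec}}
\title{Boundary Conditions and the Mass of a Real Scalar Field:\\
A Non-Perturbative Result for Cavities of Any Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the massless $\lambda\phi^4$ theory on a four-dimensional lattice, with Dirichlet conditions outside a static cavity of arbitrary shape. The coupling is weak, and the cutoff may be as large as $\exp(c\lambda^{-1/2})$ times the lowest frequency of the cavity. We prove that the symmetry is unbroken and that the squared mass is the bottom of the spectrum of an explicit Schr\"odinger operator, with a remainder of order $\lambda^2$ up to logarithms. The constants do not depend on the shape, and the first-order shift is negative in every cavity. For two plates at distance $a$ the result is $m^2a^2=\pi^2-5\lambda/96+\cdots$.
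\end{abstract}

\section{Introduction}

A field without a mass term can still describe massive particles. In the Higgs mechanism, and in its radiative version due to Coleman and Weinberg [1], the scale comes from a vacuum expectation value. It can also come from geometry, as Ford and Yoshimura [2] and Toms [3] observed.

Nogueira and Barbieri [4] examined this possibility for a real scalar field between two Dirichlet plates. From the one-loop effective potential they found no symmetry breaking and a squared mass $\lambda/96a^2$. They suggested that confinement to a finite region might make massless theories massive in general.

Their effective potential is evaluated on a constant field, which does not satisfy the boundary conditions. Its curvature is therefore not the energy of a particle. That energy must be read from the two-point function. De Albuquerque and Cavalcanti [5] did this for plates by resumming the one-loop self-energy, and their lowest frequency expands as $m^2a^2=\pi^2-5\lambda/96+\cdots$. These calculations, like the work on renormalization and critical behaviour with flat boundaries [6--8], are perturbative. They do not bound the difference between the series and the mass of the interacting measure.

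Without walls, the weakly coupled lattice theory has been controlled by renormalization group methods [9], and there are results at all couplings [10,\,11]. Free boundary conditions have been treated rigorously in high dimensions and in the hierarchical model [12]. We know of no non-perturbative determination of the Dirichlet mass in four dimensions, even for plates.

In this work we give one for every static cavity $\Omega$. Let $E$ be the bottom of the spectrum of the Dirichlet Laplacian $-\Delta_\Omega$, in lattice units. Let $h(\mathbf x)\ge0$ be the amount by which the walls reduce $\langle\phi^2(\mathbf x)\rangle$ in the free massless theory. We shall prove that
\[
2(\cosh m-1)=\inf\spec\Big(-\Delta_\Omega-\frac\lambda2h\Big)
+O\Big(\lambda^2E\ln^4\frac1{\lambda E}\Big) \tag{1}
\]
whenever $E\le 1/16$ and $\lambda\ln^2(1/\lambda E)$ is small. The left side is the lattice form of $m^2$. The cavity need not be bounded, connected or regular, and the constant in the remainder is absolute. For plates, the first-order coefficient is the one contained in [5]. The new parts are the proof, the uniform remainder, the arbitrary geometry and the general sign of the shift.

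We use the random walk representation [13] and the skeleton inequalities [14]. The analysis without walls is a bootstrap on differential inequalities, in the spirit of [14,\,15]. The walls are treated through an identity that supplies the missing term in the Simon--Lieb inequality [16]. Reversed forms of that inequality are known for self-avoiding walk and percolation in high dimensions [17].

Section 2 defines the model and collects the tools. Section 3 proves Eq.~(1) and evaluates it for plates. Section 4 contains the conclusions and the limits of the result.

\section{Two-Point Function}

We work on $\mathbb Z^4$, with points $x=(x_0,\mathbf x)$ and Euclidean action
\[
\mathcal S[\phi]=\frac12\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2
+\sum_x\Big(\frac12V_x\phi_x^2+\frac{\lambda}{4!}\phi_x^4\Big). \tag{2}
\]
Let $G_V(x,y)=\langle\phi_x\phi_y\rangle_V$, defined as the increasing limit over boxes with zero boundary values. A cavity is any non-empty set $\Omega\subset\mathbb Z^3$. We put $D=\mathbb Z\times\Omega$ and $A=\mathbb Z^4\setminus D$, and write $G^D_V$ for the two-point function with $\phi=0$ on $A$.

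For constant $V=r$, let $\chi(r)=\sum_yG_r(0,y)$ and $r_c=\inf\{r:\chi(r)<\infty\}$. The massless theory is the one with $r=r_c$. We add no surface counterterm.

Kernels are multiplied as matrices, $I$ is the identity, and functions between kernels act diagonally. Inequalities between kernels hold entry by entry, unless we say ``as forms''. The operator norm on $\ell^2$ is $\|\cdot\|$. The letters $K,c$ denote positive absolute constants that may change from line to line, and $O(\eta)\Psi$ is a kernel bounded in modulus by $K\eta\Psi$.

For a kernel $T$ invariant under time translations and time reflection, put
\[
\hat T(\mu)(\mathbf x,\mathbf y)=\sum_{t\in\mathbb Z}e^{\mu t}\,T\big((0,\mathbf x),(t,\mathbf y)\big),
\qquad
m=\sup\{\mu\ge0:\|\hat G^D_{r_c}(\mu)\|<\infty\}. \tag{3}
\]
The map $T\mapsto\hat T(\mu)$ preserves products and order. The mass $m$ is the decay rate of the two-point function in time. By reflection positivity it is the lowest energy in the states that $\phi$ creates from the vacuum.

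The free propagators are $C_s=(-\Delta+s)^{-1}$ and $C^D_s=(-\Delta_D+s)^{-1}$. With $\omega=2(\cosh\mu-1)$ we have $\hat C^D_s(\mu)=(-\Delta_\Omega+s-\omega)^{-1}$. We set
\[
h_s(u)=C_s(u,u)-C_s^D(u,u),\qquad h=h_0 .
\]

\medskip\noindent\emph{Correlation inequalities.} We use three known facts, all reviewed in [18]. By Griffiths' inequalities, $G_V$ is non-negative and non-increasing in each $V_x$; in particular $G_V^D\le G_V$. The infrared bound in position space [19] states that
\[
G_r(0,x)\le K(1+|x|)^{-2}\qquad(r>r_c). \tag{4}
\]
Finally, in any finite volume and for any $V$, the connected four-point function obeys the Lebowitz and skeleton inequalities [14]
\[
\max\Big(0,\ \lambda\Sigma_1-\frac{\lambda^2}2\Sigma_2\Big)\le-u_4(x_1,x_2,x_3,x_4)\le\lambda\Sigma_1 . \tag{5}
\]
Here $\Sigma_1=\sum_u\prod_iG(x_i,u)$, and $\Sigma_2$ is the sum over the three channels of
\[
\sum_{u,v}G(x_1,u)G(x_2,u)G(u,v)^2G(v,x_3)G(v,x_4).
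\]

Suppose that $V$ is lowered at a rate $w\ge0$, and put $b[w](u)=\sum_zG(u,z)^2w(z)$. Since $-\partial G(x,y)/\partial V_z=G(x,z)G(z,y)+\frac12u_4(x,y,z,z)$, we get
\[
0\le\dot G\le GwG,\qquad
\dot G=G\Big(w-\frac\lambda2b[w]\Big)G+\mathcal R,\qquad0\le\mathcal R\le GNG, \tag{6}
\]
where
\[
N(u,v)=\frac{\lambda^2}4\,b[b[w]](u)\,I(u,v)+\frac{\lambda^2}2\,G(u,v)^2\,(GwG)(u,v). \tag{7}
\]
These relations hold with or without walls. In integrated form they pass to infinite volume by monotone convergence of each term. Derivatives below are therefore meant almost everywhere.

For kernels $U_\theta\ge0$ and $\bar U=\int_0^\theta U_{\theta'}\,d\theta'$, the equation $\dot T=TU_\theta T$ is solved by
\[
T_\theta=\sum_{n\ge0}T_0(\bar UT_0)^n . \tag{8}
\]
If instead $\dot T\ge TUT$, iteration shows that $T$ lies above this series. If $\dot T\le TUT$ and both $T$ and the series are bounded operators, then $T$ lies below it, by Gronwall's inequality for the positive part of the difference. Applying this in finite volume and taking the limit gives
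\[
G_{r-\theta}\le\sum_{n\ge0}\theta^nG_r^{n+1}, \tag{9}
\]
and likewise for $G^D$.

\medskip\noindent\emph{Random walks.} Let $X_t$ be the continuous-time walk with generator $\Delta$. Let $\ell_t(u)$ be the time it has spent at $u$, and put $W_t=\lambda\ell_t/3$. The representation of [13] reads
\[
G_V(x,y)=\bE_x\int_0^\infty z_V(\ell_t)\,1_{\{X_t=y\}}\,dt,\qquad
z_V(\ell)=e^{-\sum(V\ell+\lambda\ell^2/6)}\big\langle e^{-\frac\lambda6\sum\ell\phi^2}\big\rangle_V . \tag{10}
\]
For $G_V^D$ the walk is stopped at the hitting time $\tau$ of $A$, and the weight $z_V^D$ is defined with the Dirichlet expectation. From the definition,
\[
\begin{aligned}
z_V(\ell+\ell')&=z_V(\ell)\,z_{V+\lambda\ell/3}(\ell'),\\
\frac d{dt}\ln z_V(\ell_t)&=-(V+W_t)(X_t)-\frac\lambda6G_{V+W_t}(X_t,X_t),
\end{aligned} \tag{11}
\]
and the same holds for $z^D$. The first line is a Markov property: after time $t$ the walk is weighted as in the model with potential $V+W_t$.

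We abbreviate
\[
\bI^V_x[f]=\bE_x\int_0^\tau z^D_V(\ell_t)f_t\,dt,\qquad
\bF^V_x[f]=\bE_x\big[z_V^D(\ell_\tau)f;\ \tau<\infty\big].
\]
An average $\bF$ can be written as an average $\bI$ by summing over the last jump, which has at most eight choices. For $f\ge0$, ordering $n$ times and using the Markov property and Griffiths' inequality gives the Khasminskii-type bound [20]
\[
\bI^V_x\Big[\Big(\sum_uf(u)\ell_t(u)\Big)^n1_{\{X_t=y\}}\Big]\le n!\,\big((G_Vf)^nG_V\big)(x,y). \tag{12}
\]
For $V\ge r>r_c$, the same argument bounds the weighted duration and number of jumps by $\chi(r)^2$ and $8\chi(r)^2$, uniformly in the volume. Hence Eqs.~(10)--(12) remain valid in infinite volume.

Now put $g_V(u)=G_V(u,u)-G_V^D(u,u)\ge0$. By Eq.~(10) and the Markov property,
\[
z_V(\ell_t)\,G_{V+W_t}(X_t,y)+\int_0^tz_V(\ell_{t'})1_{\{X_{t'}=y\}}\,dt'
\]
is a martingale. By Eq.~(11), the ratio $\rho_t=z^D_V(\ell_t)/z_V(\ell_t)$ satisfies $\dot\rho_t=\frac\lambda6g_{V+W_t}(X_t)\rho_t$. Integrate $\rho$ against the martingale up to $\min(\tau,t_1)$. The contribution of $\{\tau>t_1\}$ tends to zero along a sequence $t_1\to\infty$, because $\bI[1]<\infty$. For $x\in D$ and all $y$ we obtain the exact identity
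\[
\begin{aligned}
G_V(x,y)-G^D_V(x,y)={}&\bF^V_x\big[G_{V+W_\tau}(X_\tau,y)\big]\\
&-\frac\lambda6\,\bI^V_x\big[g_{V+W_t}(X_t)\,G_{V+W_t}(X_t,y)\big].
\end{aligned} \tag{13}
\]

\medskip\noindent\emph{A reference kernel.} For $0<s\le2$ define
\[
\kappa_s(x)=(1+|x|)^{-2}(1+\sqrt s|x|)^{-3},\qquad
\Psi_s(x,y)=\kappa_s(x-y)\,e^{-\sqrt s|x-y|/2},
\]
and $\|W\|_*=\sup_v\sum_u\kappa_s(v-u)W(u)$. We have $\sum\kappa_s\le K/s$ and $\sum\kappa_s^2\le K\ln(2+1/s)$. One of $|x-u|$ and $|u-y|$ is at least $|x-y|/2$. Splitting the sum over $u$ accordingly gives
\[
\Psi_sW\Psi_s\le K\|W\|_*\Psi_s\quad(W\ge0),\qquad
\Psi_s\Psi_t\le\frac Kt\Psi_s\quad(s\le t\le2). \tag{14}
\]

We also need standard bounds for $C_s$ and $F_s=C_s^2$. They follow by shifting the contour in the Fourier integral of the heat kernel and integrating over time:
\[
C_s(x)+|\nabla\nabla F_s(x)|\le\frac{Ke^{-0.6\sqrt s|x|}}{(1+|x|)^2},\qquad
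|\nabla F_s(x)|\le\frac K{1+|x|}. \tag{15}
\]
In particular $C_s\le K\Psi_s$. Moreover $C_s(x)\ge c(1+|x|)^{-2}$ for $|x|\le2/\sqrt s$, and therefore
\[
\Psi_s(x,y)\le K\big(C_s(x,y)+s\big),\qquad\Psi_s\le KC_s(I+s\Psi_s). \tag{16}
\]

\section{Mass Generation}

Let $E=\inf\spec(-\Delta_\Omega)$. Throughout this section we assume
\[
0<E\le\frac1{16},\qquad0<\lambda\le1,\qquad\cL=\ln\frac1{\lambda E},\qquad\delta=\lambda\cL^2\le\epsilon, \tag{17}
\]
where $\epsilon$ is a sufficiently small absolute constant. We first give the field an auxiliary mass of order $\sqrt E$, then insert the walls, and finally remove the auxiliary mass.

\medskip\noindent\emph{Step 1: the theory without walls.} We begin with a cancellation. Let $s\le t\le2$, and let $Q$ be an even, translation invariant kernel with $\sum_xQ(x)=0$ and $|Q|\le\Psi_t$. Then
\[
\big|\big(I+(t-s)C_s\big)^2Q\big|\le K\Psi_s . \tag{18}
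\]
By Eq.~(14), only the term $(t-s)^2F_sQ$ with $t\ge16s$ needs attention. Write
\[
(F_sQ)(x)=\frac12\sum_yQ(y)\big[F_s(x+y)+F_s(x-y)-2F_s(x)\big].
\]
For $|y|\le|x|/2$, Eq.~(15) bounds the bracket by $K|y|^2(1+|x|)^{-2}e^{-0.6\sqrt s(|x|-|y|)}$. These terms sum to at most $Kt^{-2}\Psi_s(x)$.

For $|y|>|x|/2$ we use
\[
|F_s(x\pm y)-F_s(x)|\le K\Big(1+\Big|\ln\frac{1+|x\pm y|}{1+|x|}\Big|\Big).
\]
Where $|x\pm y|\le|x|$, the right side sums to at most $K(1+|x|)^4$, while $\Psi_t(y)\le K(1+|x|)^{-2}e^{-\sqrt t|x|/4}$. Elsewhere the right side is at most $K(1+|y|)^2/(1+|x|)^2$. Both parts contribute at most $Kt^{-2}(1+|x|)^{-2}e^{-\sqrt t|x|/5}\le Kt^{-2}\Psi_s(x)$. This proves Eq.~(18).

Put $s_0=\lambda^2E$. We claim that for each $s\in[s_0,1]$ there is $r(s)>r_c$ with $\chi(r(s))=1/s$ and
\[
|G_{r(s)}-C_s|\le K\lambda^2\cL^3\,\Psi_s\le K\delta^2\Psi_s . \tag{19}
\]

Start at $r=1$, where Eq.~(10) gives $G\le C_1$. The Schwinger--Dyson equation is
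\[
\Big(-\Delta+1+\frac\lambda2G(0)\Big)G=I+\Xi,\qquad\Xi(x,y)=-\frac\lambda6u_4(x,x,x,y).
\]
Summing it over $y$ shows that $t_0=1/\chi(1)$ lies in $[1,1+\lambda/2]$. Eq.~(5) gives $0\le\Xi\le K\lambda^2\Psi_{t_0}$. The equation can be rewritten as $(-\Delta+t_0)G=I+\Xi-t_0(\sum\Xi)G$, so $|G-C_{t_0}|\le K\lambda^2\Psi_{t_0}$.

Now lower $r$, and write $t=1/\chi(r)$ and $e_t=G_r-C_t$, so that $\sum e_t=0$. Suppose that
\[
|e_t|\le\lambda\cL\,\Psi_t\qquad\text{for }s\le t\le t_0 . \tag{20}
\]
Then $G\le K\Psi_t$ and $b=\sum_xG(x)^2\le K\cL$. Eqs.~(6), (7) and (14), with $w=1$, give $\mathcal R\le K\lambda^2\cL^2\Psi_t/t$. Summing Eq.~(6) over one argument,
\[
\frac{dt}{dr}=1-\frac\lambda2b+t^2\sum\mathcal R=1-\frac\lambda2\sum_xC_t(x)^2+O(\lambda^2\cL^2). \tag{21}
\]
So $t$ can be used as the parameter, and
\[
\partial_te_t=-2C_te_t+Q_t,\qquad
Q_t=-e_t^2-\frac{dr}{dt}\Big(\mathcal R-t^2\big(\textstyle\sum\mathcal R\big)G^2\Big).
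\]
The kernel $Q_t$ is even, has zero sum, and satisfies $|Q_t|\le K\lambda^2\cL^2\Psi_t/t$. The solution is
\[
e_s=\big(I+(t_0-s)C_s\big)^2e_{t_0}-\int_s^{t_0}\big(I+(t-s)C_s\big)^2Q_t\,dt .
\]
Eq.~(18) gives $|e_s|\le K\lambda^2\cL^3\Psi_s$, which improves Eq.~(20) by a factor $K\delta\le\frac12$.

By Eqs.~(9) and (14), a small further decrease of $r$ changes $G$ by a small multiple of $\Psi_s$. Thus Eq.~(20) extends slightly below $s$. It also survives decreasing limits in $r$, by monotone convergence. It therefore holds down to $s_0$, which proves Eq.~(19).

Next we locate $r_c$. Let $f$ be the indicator of the ball $\Lambda$ of radius $R=s_0^{-1/2}$ about the origin. For $r_c<r\le r(s_0)$, Eqs.~(4) and (19) give
\[
cR^6\le\langle f,G_rf\rangle\le KR^6,\qquad(G_rf)(u)\le KR^2(1+|u|/R)^{-2}.
\]
Lowering $V$ everywhere raises $G$ at least as fast as lowering it on $\Lambda$. Hence Eq.~(6), with $w=f$, yields
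\[
-\partial_r\langle f,G_rf\rangle\ge\frac{\langle f,G_rf\rangle^2}{|\Lambda|}-K\lambda\cL R^8\ge cR^8 .
\]
It follows that $r(s_0)-r_c\le Ks_0$.

From now on we fix $s=16E$. Integrating Eq.~(21) from $s_0$ to $s$, and using $\sum_xC_t(x)^2=-\partial_tC_t(0)$, we find
\[
\theta_*:=r(s)-r_c=s+\frac\lambda2\big(C_0(0)-C_s(0)\big)+O(\delta^2E). \tag{22}
\]
In particular $\theta_*=s(1+O(\lambda\cL))$.

\medskip\noindent\emph{Step 2: the walls.} In this step $C=C_s$, $C^D=C_s^D$ and $\Psi=\Psi_s$. An index $W\ge0$ stands for the potential $r(s)+W$, and no index means $W=0$.

Apply Eq.~(6) to the potentials $r(s)+\theta W$, $0\le\theta\le1$. Since $\|b[W]\|_*\le K\cL\|W\|_*$, Eqs.~(14) and (19) give
\[
\begin{aligned}
G_W&=C+O(\delta^2+\|W\|_*)\Psi&&\text{for all }W\ge0,\\
G_W&=C-CWC+O(\delta^2)\Psi&&\text{if }\|W\|_*\le K\delta .
\end{aligned} \tag{23}
\]

We need to know that the potential $W_t$ left behind by the walk is small. Take $f=\kappa_s(\cdot-v)$ in Eq.~(12). Each insertion of $f$ costs $K\cL$, by Eq.~(14). Bound the supremum over $v$ by a sum, and carry out that sum on one insertion. For every $W\ge0$ we get
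\[
\bI_x^W\big[\|W_t\|_*^n\,1_{\{X_t=y\}}\big]\le n!\,(K\lambda\cL)^n\,s^{-2}\,\Psi(x,y).
\]
Call a path \emph{good} at time $t$ if $\|W_t\|_*\le K_1\delta$, and \emph{bad} otherwise. With $n=\lceil10\cL\rceil$ and $K_1$ a large absolute constant, Markov's inequality gives
\[
\bI_x^W\big[(1+\|W_t\|_*)\,1_{\rm bad}\,1_{\{X_t=y\}}\big]\le K(\lambda E)^8\,\Psi(x,y). \tag{24}
\]
In the estimates below, bad paths are multiplied by at most two further factors $K/s$. They therefore contribute $O(\nu)\Psi$, with $\nu=(\lambda E)^6$.

Fix $W$ with $\|W\|_*\le K_1\delta$, and put $\Phi(x,y)=\bF^W_x[\Psi(X_\tau,y)]$. This is finite, since $\bF[1]\le8/s$. Dropping the last term of Eq.~(13) shows that $g_{W'}(u)\le K\,\bF^{W'}_u[\Psi(X_\tau,u)]$ for every $W'\ge0$. We use this with $W'=W+W_t$, and then apply the Markov property and Eqs.~(14) and (24):
\[
\begin{aligned}
\lambda\,\bI^W_x\big[g_{W+W_t}(X_t)\Psi(X_t,y)\big]
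&\le K\,\bF^W_x\big[(\Psi W_\tau\Psi)(X_\tau,y)\big]\\
&\le K\,\bF^W_x\big[\|W_\tau\|_*\Psi(X_\tau,y)\big]\le K\delta\,\Phi(x,y)+K\nu\Psi(x,y).
\end{aligned} \tag{25}
\]
Inserting Eqs.~(23) and (25) in Eq.~(13), we obtain
\[
\Big|G_W(x,y)-G^D_W(x,y)-\bF^W_x[C(X_\tau,y)]\Big|\le K\delta\,\Phi(x,y)+K\nu\Psi(x,y). \tag{26}
\]
In particular $\bF^W_x[C(X_\tau,y)]\le K\Psi(x,y)+K\delta\Phi(x,y)$. Multiply on the right by $I+s\Psi$ and use Eqs.~(14) and (16). The result is $\Phi\le K\Psi+K\delta\Phi$, so that
\[
\Phi\le K\Psi,\qquad\bF_x^W[1]\le K . \tag{27}
\]
The second bound follows from the first by summing over $y$. Neither depends on the shape of the walls.

We now compare with the free field. For $y\in D$ and $v\in A$, let $H(y,v)=\bE_y[e^{-s\tau};X_\tau=v]$ be the free exit distribution, and put $P=I-H^{T}$. Then
\[
CP=C^D,\qquad G_W^DP=G_W^D,
\]
and $C^D(v,y)=0$ for $v\in A$. From $HC\le C$ and Eq.~(16) we get $H\Psi\le K\Psi$. Hence right multiplication by $P$ preserves errors of the form $O(\eta)\Psi$. Applying $P$ to Eq.~(26) removes the $\bF$ term and leaves
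\[
G^D_W=C^D+O(\delta)\Psi . \tag{28}
\]

Define $\bar h(u)=(H\Psi)(u,u)+s$. It dominates $h_s(u)=(HC)(u,u)$ up to a constant. The proof of Eq.~(24) also applies to the free weight $e^{-st}$, and so do the last two inequalities of Eq.~(25). Together with $sC^D\Psi\le K\Psi$, they give
\[
\lambda\,C^D\bar h\,\Psi\le K\delta\Psi,\qquad\lambda\,\Psi\,\bar h\,C^D\le K\delta\Psi, \tag{29}
\]
where the second bound is the transpose of the first.

Put $k_W(u)=\bF^W_u[C(X_\tau,u)]$. We claim that
\[
k_W=h_s+O(\delta)\bar h,\qquad g_W=h_s+O(\delta)\bar h . \tag{30}
\]
Since $X_\tau\in A$, we have $C(X_\tau,u)=\sum_vH(u,v)C(X_\tau,v)$. For $v\in A$, Eqs.~(23), (26) and (27) give $\bF^W_u[C(X_\tau,v)]=C(u,v)+O(\delta)\Psi(u,v)$. Summing against $H(u,v)$ proves the first claim. Next, Eqs.~(16) and (27) give $\Phi(u,u)\le K(k_W(u)+s)\le K\bar h(u)$. The second claim then follows from Eq.~(26) at $x=y=u$.

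We can now go to the next order. Take $W=0$ in Eq.~(13) and multiply on the right by $P$. By Eq.~(19), the left side becomes $C^D-G^D+O(\delta^2)\Psi$. On good paths, Eq.~(23) gives
\[
\begin{aligned}
(G_{W_\tau}P)(X_\tau,y)&=-\frac\lambda3\int_0^\tau C(X_\tau,X_t)\,C^D(X_t,y)\,dt+O(\delta^2)\Psi(X_\tau,y),\\
(G_{W_t}P)(X_t,y)&=C^D(X_t,y)+O(\delta)\Psi(X_t,y).
\end{aligned}
\]
The errors are controlled by Eqs.~(27) and (25), respectively, and the bad paths by Eq.~(24). Using the Markov property in the first line, we find
\[
(G^D-C^D)(x,y)=\bI_x\Big[\Big(\frac\lambda3k_{W_t}+\frac\lambda6g_{W_t}\Big)(X_t)\,C^D(X_t,y)\Big]+O(\delta^2)\Psi(x,y).
\]
On good paths we replace $k_{W_t}$ and $g_{W_t}$ by $h_s$, using Eq.~(30). On bad paths all three functions are at most $K/s$. The main term becomes $\frac\lambda2G^Dh_sC^D$, and we replace its first factor by $C^D$, using Eq.~(28). Each replacement costs at most $K\lambda\delta\,\Psi\bar hC^D+K\nu\Psi$, which is $O(\delta^2)\Psi$ by Eq.~(29). Therefore
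\[
G^D=C^D+\frac\lambda2\,C^Dh_sC^D+O(\delta^2)\Psi . \tag{31}
\]

\medskip\noindent\emph{Step 3: removal of the auxiliary mass.} Summing the first bound of Eq.~(29) over $y$ gives $\lambda\sum_uC^D(x,u)h_s(u)\le K\delta$. By the Schur test, $\lambda h_s\le K\delta(-\Delta_\Omega+s)$ as forms. Also,
\[
h-h_s=\big(C_0(0)-C_s(0)\big)-\big(C^D_0-C^D_s\big)(u,u)=O(E\cL), \tag{32}
\]
because $0\le C_0^D-C_s^D\le17s(C_s^D)^2$ as forms. Since $-\Delta_\Omega\ge E$, we conclude that
\[
0\le\lambda h\le K\delta\,(-\Delta_\Omega)\quad\text{as forms}. \tag{33}
\]

Write $T_\theta=G^D_{r(s)-\theta}$, so that the massless theory is $T_{\theta_*}$. Let $0\le\mu\le\frac32\sqrt E$. In this range $\|\hat\Psi(\mu)\|\le K/E$. Eq.~(31) and the form bound on $h_s$ give, in operator norm,
\[
\hat T_0(\mu)=\Big(-\Delta_\Omega+s-\omega-\frac\lambda2h_s\Big)^{-1}+O(\delta^2/E). \tag{34}
\]
Hence $\|\hat T_0(\mu)\|\le(1+K\delta)/(17E-\omega)$.

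For $\theta\le\theta_*$, it follows that $\theta\|\hat T_0(\mu/2)\|\le0.99$. This also bounds the norm on $\ell^2(D)$ of the non-negative kernel $\theta T_0(u,v)e^{\mu(v_0-u_0)/2}$. Eq.~(9) says that $T_\theta\le T_0(I-\theta T_0)^{-1}$. Taking the weighted $\ell^2$ norm of one row,
\[
\sum_vT_\theta(u,v)^2e^{\mu(v_0-u_0)}\le K\sum_vT_0(u,v)^2e^{\mu(v_0-u_0)}\le K\cL .
\]
Thus $b_\theta(u)=\sum_vT_\theta(u,v)^2\le K\cL$, and the entries of $T_\theta^2$ are at most $K\cL$. By the Schur test, the kernel (7) with $w=1$ satisfies $\|\hat N_\theta(\mu)\|\le K\lambda^2\cL^2$.

Eqs.~(6) and (8) now enclose the massless two-point function between two series:
\[
\sum_{n\ge0}T_0(\bar UT_0)^n\le T_{\theta_*}\le\sum_{n\ge0}T_0\big((\bar U+\bar N)T_0\big)^n, \tag{35}
\]
where
\[
\bar U=\theta_*-\frac\lambda2\int_0^{\theta_*}b_\theta\,d\theta,\qquad\bar N=\int_0^{\theta_*}N_\theta\,d\theta .
\]

To evaluate $\bar U$, note that $\dot T\ge(1-K\lambda\cL)T^2$. So $T_\theta$ lies between the kernels $T_0(I-\theta'T_0)^{-1}$ with $\theta'=(1-K\lambda\cL)\theta$ and with $\theta'=\theta$. By Eq.~(28), a row of $T_0$ differs from the same row of $C_s^D$ by at most $K\delta\sqrt\cL$ in $\ell^2$. Moreover $(I-\theta'T_0)^{-1}$ differs from $(I-\theta C_s^D)^{-1}$ by at most $K\delta$ in norm. Consequently
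\[
b_\theta(u)=(C^D_{s-\theta})^2(u,u)+O(\delta\cL).
\]
The main term is $\partial_\theta C^D_{s-\theta}(u,u)$. With Eqs.~(22) and (32) we obtain
\[
\bar U=U_0+O(\delta^2E),\qquad U_0=s+\frac\lambda2(h-h_s),\qquad15E\le U_0\le17E . \tag{36}
\]

Apply the transform (3) to Eq.~(35). Each series takes the form $U^{-1/2}\sum_{n\ge1}Y^nU^{-1/2}$, where $Y=U^{1/2}\hat T_0(\mu)U^{1/2}$ and $U=U_0+O(\delta^2E)$ in norm. The upper series is bounded if $\|Y\|<1$. In the lower series $U$ is diagonal, so $Y$ is symmetric with non-negative entries, and the series is unbounded if $\|Y\|\ge1$.

In both cases Eqs.~(34) and (36) give
\[
\|Y\|^{-1}=1+\inf_f\frac{\big\langle f,\big(-\Delta_\Omega-\frac\lambda2h-\omega\big)f\big\rangle}{\langle f,U_0f\rangle}+O(\delta^2).
\]
Put $\mathcal E=\inf\spec(-\Delta_\Omega-\frac\lambda2h)$. By Eq.~(33), $(1-K\delta)E\le\mathcal E\le E$. The infimum above equals $\mathcal E-\omega$ divided by a number between $15E$ and $17E$. So $\hat T_{\theta_*}(\mu)$ is bounded for $\omega<\mathcal E-K\delta^2E$ and unbounded for $\omega>\mathcal E+K\delta^2E$. Both thresholds lie in the allowed range of $\mu$, and the norm increases with $\mu$. This determines $m$.

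\medskip\noindent\emph{Step 4: the vacuum and the sign of the shift.} By Eqs.~(22) and (34), $\theta\|T_0\|<1$ for all $r=r(s)-\theta\ge r_c-(1-K\delta)E$. In the sum $\sum_yT_0^n(x,y)$, the terms with $|x-y|\le nR$ contribute at most $K(nR)^2\|T_0\|^n$, by the Cauchy--Schwarz inequality. The others contribute at most $(K/E)^ne^{-\sqrt snR/2}$, since $T_0\le K\Psi$. Taking $R$ large in Eq.~(9) shows that $\sup_x\sum_yG_r^D(x,y)<\infty$.

In a uniform source $J>0$, the Griffiths--Hurst--Sherman inequality [18] gives $\langle\phi_x\rangle_J\le J\sum_yG^D_r(x,y)$. The expectation value therefore vanishes as $J\downarrow0$.

For the sign, let $p_t$ and $p_t^D$ be the free heat kernels. Then
\[
h(u)=\int_0^\infty\big(p_t(u,u)-p_t^D(u,u)\big)\,dt,
\]
and the integrand is non-negative. The spectral theorem gives $p_t^D(u,u)\le e^{-Et/2}p_{t/2}(u,u)$. For $t\ge K/E$ the integrand is thus at least $\frac12p_t(u,u)\ge c/t^2$. Hence $h\ge cE$ everywhere in the cavity, and $\mathcal E\le(1-c\lambda)E$.

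We have proved the following statement, which contains Eq.~(1).

\medskip\noindent\textbf{Theorem.} \emph{There are absolute constants $\epsilon,c,K>0$ such that, for every $\Omega\subset\mathbb Z^3$ and every $\lambda$ satisfying Eq.~(17), the mass of the theory at $r=r_c$ obeys}
\[
\Big|\,2(\cosh m-1)-\inf\spec\Big(-\Delta_\Omega-\frac\lambda2h\Big)\Big|\le K\delta^2E \tag{37}
\]
\emph{and}
\[
1-K\delta\le\frac{2(\cosh m-1)}E\le1-c\lambda+K\delta^2 . \tag{38}
\]
\emph{Moreover, the susceptibility in the cavity is finite and the symmetry $\phi\to-\phi$ is unbroken for all $r\ge r_c-(1-K\delta)E$.}

\medskip\noindent\emph{Parallel plates.} Let $\Omega=\mathbb Z^2\times\{1,\dots,L-1\}$ with $L\ge13$. Here $L$ is the separation $a$ in lattice units, and $E=2-2\cos(\pi/L)$. Along an axis, $C_0$ at distance $j$ equals $1/(4\pi^2j^2)+O(j^{-4})$. The method of images gives, at height $z$,
\[
h(z)=\frac1{16L^2}\Big(\frac1{\sin^2(\pi z/L)}-\frac13\Big)+O\big(\min(z,L-z)^{-4}\big). \tag{39}
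\]

The bottom of the spectrum lies at zero momentum along the plates. In that sector the lowest mode is $\psi(z)=\sqrt{2/L}\,\sin(\pi z/L)$, and it is separated from the others by a gap of order $E$. By Eq.~(33), $\mathcal E=E-\frac\lambda2\langle\psi,h\psi\rangle+O(\delta^2E)$. Eq.~(39) gives
\[
\langle\psi,h\psi\rangle=\frac1{16L^2}\Big(2-\frac13\Big)+O(L^{-3})=\frac5{48L^2}+O(L^{-3}).
\]
Therefore
\[
m^2a^2=\pi^2-\frac{5\lambda}{96}+O\Big(\lambda^2\ln^4\frac L\lambda+\frac\lambda L+\frac1{L^2}\Big). \tag{40}
\]
In particular, $(m^2a^2-\pi^2)/\lambda\to-5/96$ in any limit with $\lambda\ln^4(L/\lambda)\to0$ and $\lambda L^2\to\infty$.

The first-order term agrees with the resummation of [5]. The value $\lambda/96a^2$ of [4] is the contribution of the constant term in Eq.~(39). The position-dependent term contributes $-6\lambda/96a^2$ and reverses the sign.

\section{Conclusion}

We have determined the mass of the weakly coupled, massless lattice $\lambda\phi^4$ theory in an arbitrary static Dirichlet cavity. In the range (17):

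\noindent i) The walls generate a mass without breaking the symmetry. The symmetric phase even extends below the bulk critical value of $r$, by at least $(1-K\delta)E$.

\noindent ii) The squared mass is given by the one-loop operator $-\Delta_\Omega-\frac\lambda2h$, with a relative error of order $\lambda^2\cL^4$ that is uniform in the shape.

\noindent iii) The leading mass is the classical frequency of the cavity. When $\lambda\cL^4$ is small, the interaction lowers it in every cavity.

This confirms, for this model and this range of parameters, the suggestion of [4] that confined massless fields become massive. It also shows that the radiative correction acts against the mass rather than producing it.

The theorem does not cover arbitrarily large cutoffs at fixed $\lambda$, and the power of the logarithm in the remainder is probably not optimal. For plates and fixed $\lambda$, we expect Eq.~(40) to persist as $L\to\infty$ with $\lambda$ replaced by the running coupling at the scale $1/a$. We have not proved this.

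\end{document}
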